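\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\qed}{\hspace*{\fill}$Q.E.D.$}

\begin{document}
\title{Symmetry, a Plane Sextic, and the Failure of Infinitesimal Torelli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By Torelli's theorem, a compact Riemann surface can be recovered from its
polarized Hodge structure. In genus at least three, the infinitesimal form
of this statement holds exactly when the canonical divisor is very ample.
Since Griffiths introduced period maps in all dimensions (\cite{Gri68}), one
has asked how much of this link with the canonical map survives beyond curves.

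For surfaces an ample canonical divisor is not enough: the classical Godeaux
surfaces have moduli but no holomorphic $2$-forms (cf.\ \cite{Cat84} for
other counterexamples, and \cite{Gre85} for positive results). Bauer and
Catanese (\cite{BC04}) found whole components of the moduli space on which
infinitesimal Torelli fails, although the canonical divisor of the general
member is {\em quasi very ample}. This means that the canonical map is a
morphism, is birational onto its image, and has injective differential
outside a finite set. Garra and Zucconi (\cite{GZ08}) later obtained
components of every dimension $\geq 14$ whose general member has very ample
canonical divisor, with a kernel of dimension at least one. Their statement
does not contain that of \cite{BC04}, where the kernel has dimension at least
two and the components start in dimension $8$.

The purpose of this paper is to give a short proof of the theorem of Bauer
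and Catanese. Let $S$ be a smooth complex projective surface with $K_S$
ample, and let $\Phi_2$ be the weight two period map on the base of its
Kuranishi family. By \cite{Gri68}, its differential is the cup product map
$$
d\Phi_2 : H^1(S,T_S) \longrightarrow
{\rm Hom}\,(H^0(S,\Omega^2_S), H^1(S,\Omega^1_S)).
$$

\begin{theo}[Bauer--Catanese] \label{main}
Let $k \geq 2$ be an integer. There is a $(3k+2)$-dimensional family $\sS_k$
of surfaces with ample canonical divisor and with the following properties.\\
1) Every $S \in \sS_k$ has $\dim \ker d\Phi_2 \geq 2$, and the fibres of
$\Phi_2$ have dimension $\geq 2$ at every point.\\
2) The general $S \in \sS_k$ has quasi very ample canonical divisor.\\
3) Every $S \in \sS_k$ has $h^1(S,T_S) = 3k+2$ and a smooth Kuranishi space,
and $\sS_k$ is an irreducible, generically smooth, connected component of the
moduli space.
\end{theo}

The surfaces are those of \cite{BC04}, quotients of a product
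$C_1 \times C_2$ by $\ZZ/3$. Two ideas also come from there: the count of
eigenspaces behind 1), and the use in 2) of the pencils $|K \pm \eta|$ on a
curve of genus $3$ with a $3$-torsion class $\eta$.

The difficulty lies in 2). The original proof, the only one we know,
determines the image of the general such curve in $\PP^1 \times \PP^1$.
Through several counts of moduli, a vanishing theorem and an analysis of
adjoint curves, it shows that this image has six ordinary nodes in a
prescribed position (cf.\ also \cite{BC08}). It then separates the points of
$S$ case by case, using the tangents at the nodes and explicit $1$-forms on
$C_2$.

We show that the singularities of this image need not be known. It suffices
that the two pencils have no base points and no common ramification point,
and that $C_2$ is not hyperelliptic. Birationality then follows from Hurwitz'
formula. The condition on the pencils is open on an irreducible moduli space,
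so one example is enough (this standard principle is applied in genus $4$ in
\cite{BV08}). Our example is a plane sextic on which both pencils are spanned
by monomials. Nothing has to be computed about the eigenspaces of $1$-forms
on $C_2$, and as a result the proof works with $3k+2$ replaced by any integer
$\geq 8$.

Section 2 explains the origin of the kernel. In section 3 we construct the
surfaces and treat their canonical map, and in section 4 we determine their
deformations and conclude.

\section{Symmetry hides deformations}

Throughout, $G = \ZZ/3$ with a fixed generator $g$, and
$\zeta = e^{2\pi i/3}$.

Let $C_1$ be a smooth curve of genus $7$ with a free action of $G$. To give
$C_1$ is to give the genus $3$ curve $C_1' := C_1/G$ and a non zero class in
$H^1(C_1',\ZZ/3)$. The mapping class group acts on these classes through the
full group $Sp(6,\ZZ/3)$, hence transitively. Thus the curves $C_1$, with
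their actions, have an irreducible moduli space.

Let $V_i \subset H^0(C_1,K_{C_1})$ be the eigenspace on which
$g^* = \zeta^i$. Then $V_1 = H^0(K_{C_1'} + \eta)$ and
$V_2 = H^0(K_{C_1'} - \eta)$ for a divisor class $\eta$ of order $3$. By
Riemann--Roch both have dimension $2$. We choose bases $s = (s_1,s_2)$ of
$V_1$ and $t = (t_1,t_2)$ of $V_2$.

\begin{lemma} \label{hidden}
There is a subspace $N \subset H^1(T_{C_1})^G$ of dimension $\geq 2$ such
that $\xi \cup \omega = 0$ in $H^1(\hol_{C_1})$ for all $\xi \in N$ and
$\omega \in V_1 \oplus V_2$.
\end{lemma}

{\em Proof.} The space $H^1(T_{C_1})^G = H^1(T_{C_1'})$ has dimension $6$.
Define $N$ by the four linear equations $\langle \xi, s_a t_b \rangle = 0$,
where the bracket is Serre duality. Let $\xi \in N$, $\omega \in V_i$ with
$i \in \{1,2\}$, and $\omega' \in V_j$ with $j \in \{0,1,2\}$. Then
$\langle \xi \cup \omega, \omega' \rangle = \langle \xi, \omega\omega' \rangle$
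is zero: by $G$-invariance if $i+j \neq 3$, and by the definition of $N$ if
$i+j = 3$. Hence $\xi \cup \omega = 0$. \qed

\bigskip

These are directions in which the Prym variety of $C_1 \to C_1'$ is constant
to first order (cf.\ \cite{Fab88} for this Prym map).

\section{The surfaces and their canonical map}

Fix $r \geq 5$ and $e = (e_1,\dots,e_r) \in \{1,2\}^r$ with $\sum e_i$
divisible by $3$. Such an $e$ exists for every $r \geq 5$. For distinct
$a_1,\dots,a_r \in \CC$, let $C_2$ be the smooth projective model of
$$
z^3 = \prod_{i=1}^r (\lambda - a_i)^{e_i},
$$
with $g$ acting by $z \mapsto \zeta z$. Then $C_2 \to C_2/G = \PP^1$ has $r$
branch points, and $C_2$ has genus $r-2 \geq 3$.

\begin{definition}
We denote by $\sS(e)$ the family of surfaces $S = (C_1 \times C_2)/G$, with
$C_1$ and $C_2$ as above and $G$ acting diagonally. For $r = 3k-1$ we set
$\sS_k := \sS(1,\dots,1,2)$.
\end{definition}

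The family is irreducible, since the parameter spaces of $C_1$ and of the
$a_i$ are. The diagonal action is free, so $S$ is smooth and $K_S$ is ample.

As $C_2/G$ is rational, $H^0(K_{C_2}) = W_1 \oplus W_2$, where
$g^* = \zeta^i$ on $W_i$. Taking invariants in K\"unneth's formula gives
\begin{equation} \label{forms}
H^0(S,K_S) = (V_1 \otimes W_2) \oplus (V_2 \otimes W_1).
\end{equation}
Since neither curve has a non zero vector field, it also gives
\begin{equation} \label{tangent}
H^1(S,T_S) = H^1(T_{C_1})^G \oplus H^1(T_{C_2})^G .
\end{equation}

\begin{prop} \label{kernel}
Every $S \in \sS(e)$ has $\dim \ker d\Phi_2 \geq 2$.
\end{prop}

{\em Proof.} A class $\xi$ in the first summand of (\ref{tangent}) sends
$\omega_1 \otimes \omega_2$ to $(\xi \cup \omega_1) \otimes \omega_2$. By
(\ref{forms}), the kernel therefore contains the space $N$ of lemma
\ref{hidden}. \qed

\begin{theo} \label{canonical}
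If $C_1$ is general, then $K_S$ is quasi very ample for every $C_2$.
\end{theo}

{\em Proof.} The generality of $C_1$ enters only through the next lemma,
whose proof is given afterwards.

\begin{lemma} \label{pencils}
For general $C_1$, neither $V_1$ nor $V_2$ has a base point, and the maps
$\alpha := (s_1:s_2)$ and $\beta := (t_1:t_2)$ from $C_1$ to $\PP^1$ have no
common ramification point.
\end{lemma}

The curve $C_2$ is not hyperelliptic. Otherwise its maps of degrees $2$ and
$3$ to $\PP^1$ would make it birational to a curve of bidegree $(2,3)$ in
$\PP^1 \times \PP^1$, whose arithmetic genus is only $2$. So, if $\sigma$ and
$\tau$ are bases of $W_2$ and $W_1$ respectively, the map
$y \mapsto [\sigma(y),\tau(y)]$ is an embedding. Both $W_1$ and $W_2$ are non
zero, since $G$ acts non trivially on its image.

By (\ref{forms}), the canonical map of $S$, composed with the unramified
covering $C_1 \times C_2 \to S$, is
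$$
\phi(x,y) = [\, s(x) \otimes \sigma(y), \ t(x) \otimes \tau(y) \,].
$$
The vectors $s(x)$ and $t(x)$ are never zero, and we read off two facts.

\begin{itemize}
\item[(a)] $\phi$ is a morphism and embeds each curve $\{x\} \times C_2$.
Indeed, on this curve it is the canonical embedding followed by an injective
linear map.
\item[(b)] The first block of coordinates is non zero exactly where
$\sigma(y) \neq 0$, and there $\alpha(x)$ is obtained from $\phi(x,y)$ by a
linear projection, as $(s_1\sigma_j : s_2\sigma_j)$ for any $j$ with
$\sigma_j(y) \neq 0$. The same holds for the second block, $\tau$ and $\beta$.
\end{itemize}

{\bf The differential.} Suppose that $d\phi$ kills a non zero tangent vector
at $(x,y)$. By (a), its component along $C_1$ is not zero. By the lemma, one
of $d\alpha$, $d\beta$ is non zero at $x$; by symmetry we may suppose it is
$d\alpha$. Then (b) forces $\sigma(y) = 0$. Hence $\tau(y) \neq 0$, and (b)
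forces $d\beta(x) = 0$. Only finitely many points satisfy
$d\beta(x) = 0$ and $\sigma(y) = 0$.

\medskip

{\bf Birationality.} The pair $(\alpha,\beta)$ descends to a map
$f : C_1' \to \PP^1 \times \PP^1$ with nowhere vanishing differential, whose
two components have degree $4$. Thus $C_1'$ is an unramified covering of the
normalization of $f(C_1')$. If this covering had degree $>1$, the image would
have bidegree $(2,2)$ or $(1,1)$, hence geometric genus $\leq 1$. This
contradicts Hurwitz' formula, because $C_1'$ has genus $3$. So $f$ is
birational onto its image.

Now let $(x,y)$ be general and $\phi(x',y') = \phi(x,y)$. Both blocks are non
zero, so (b) gives $\alpha(x') = \alpha(x)$ and $\beta(x') = \beta(x)$,
whence $x' \in Gx$. Translating $(x',y')$ by $G$, we may assume $x' = x$, and
then $y' = y$ by (a). So the two points have the same image in $S$. \qed

\bigskip

{\em Proof of lemma \ref{pencils}.} In a family of curves $C_1$, the spaces
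$V_1$ and $V_2$ form vector bundles. Their base points, together with the
common zeros of $s_1\,ds_2 - s_2\,ds_1$ and $t_1\,dt_2 - t_2\,dt_1$, form a
closed subset of the total space, which is proper over the base. The
condition of the lemma is therefore Zariski open. By irreducibility it
suffices to find one curve which satisfies it.

\medskip

{\bf The curve.} Let $\Sigma \subset \PP^2$ be the sextic
$$
F := (u^3+v^3)^2 - u^2v^2w^2 - c\,w^6 = 0,
$$
where $c \neq 0$ is a regular value of the polynomial
$(u^3+v^3)^2 - u^2v^2$. Then $\Sigma$ is smooth where $w \neq 0$. At each of
its three points $(u_0:1:0)$ with $u_0^3 = -1$, take $v=1$ and the local
coordinates $p = u^3+1$ and $w$. The leading term of $F$ is $p^2 - u_0^2w^2$,
so the point is a node with both branches transversal to $w = 0$. Each of the
lines $u=0$ and $v=0$ meets $\Sigma$ in six distinct points, and $\Sigma$
contains none of the three coordinate points. Hence, on the normalization
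$C_1$ of $\Sigma$:
\begin{center}
$(*)$ \quad $u$, $v$, $w$ have only simple zeros, and no two have a common
zero.
\end{center}

A reducible nodal sextic has at least five nodes by B\'ezout's theorem. So
$C_1$ is connected, of genus $10 - 3 = 7$. The transformation
$g(u:v:w) = (\zeta u : \zeta^2 v : w)$ preserves $F$ and fixes only the
coordinate points, so it defines a free action of $G$ on $C_1$.

\medskip

{\bf The pencils.} In the chart $w=1$ put
$\theta := du/(\partial F/\partial v)$. Numerator and denominator are both
multiplied by $\zeta$ under $g$, so $\theta$ is invariant. By adjunction, the
divisor of $\theta$ is $3\,{\rm div}(w)$ minus the six points over the nodes,
that is, $2\,{\rm div}(w)$. Hence every non zero quadratic form $q(u,v,w)$
gives a holomorphic $1$-form $q(u,v,1)\,\theta$, with the same divisor and
the same character as $q$. Since $\dim V_1 = \dim V_2 = 2$, this identifies
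$$
V_1 = \langle uw, v^2 \rangle, \qquad V_2 = \langle vw, u^2 \rangle .
$$
By $(*)$ there are no base points, and we may take $\alpha = uw/v^2$ and
$\beta = vw/u^2$.

Again by $(*)$, $\alpha$ has a simple zero wherever $u$ or $w$ vanishes, and
$\beta$ has a simple zero wherever $v$ vanishes. At any other point we set
$w=1$ and find
$$
\frac{d\alpha}{\alpha} = \frac{du}{u} - 2\,\frac{dv}{v}, \qquad
\frac{d\beta}{\beta} = \frac{dv}{v} - 2\,\frac{du}{u}.
$$
If both forms vanished there, so would $du$ and $dv$. This is impossible at a
smooth point of $\Sigma$. \qed

\section{Moduli and period fibres}

It remains to see that our surfaces have no deformations other than the
visible ones.

\begin{prop} \label{moduli}
Let $S \in \sS(e)$. Then $h^1(S,T_S) = r+3$, the base $Y$ of the Kuranishi
family of $S$ is smooth, and all small deformations of $S$ lie in $\sS(e)$.
\end{prop}

{\em Proof.} Near a ramification point, $C_2 \to \PP^1$ has the form
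$\rho \mapsto \mu = \rho^3$, and the invariant vector fields are the fields
$h(\rho^3)\,\rho\,\partial_\rho = 3h(\mu)\,\mu\,\partial_\mu$. So the
invariant part of the direct image of $T_{C_2}$ is
$T_{\PP^1}(-\sum a_i) = \hol_{\PP^1}(2-r)$, which has $h^1 = r-3$. By
(\ref{tangent}), $h^1(S,T_S) = 6 + (r-3)$.

The Kuranishi family of $C_i$ is universal with smooth base, so $G$ acts on
it. The fixed locus $Y_i$ in the base is smooth, with tangent space
$H^1(T_{C_i})^G$, and over $Y_i$ the group acts on each fibre. The number of
fixed points and their rotation angles are constant along $Y_i$. So the
diagonal quotients form a family of surfaces of $\sS(e)$ over
$Y_1 \times Y_2$. Its base is smooth and its Kodaira--Spencer map is the
isomorphism (\ref{tangent}). By the completeness theorem (\cite{KS58}), it is
the Kuranishi family of $S$. \qed

\begin{lemma} \label{fibres}
The fibres of $\Phi_2$ have dimension $\geq 2$ at every point of $Y$.
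\end{lemma}

{\em Proof.} By propositions \ref{kernel} and \ref{moduli}, $\Phi_2$ has rank
$\leq \dim Y - 2$ everywhere. The constant rank theorem gives the assertion
on the dense open set where the rank is maximal. It extends to all of $Y$ by
upper semicontinuity of the local fibre dimension. \qed

\bigskip

{\em Proof of theorem \ref{main}.} Near $S$ the moduli space is the quotient
of the manifold $Y$ by the finite group ${\rm Aut}(S)$. By proposition
\ref{moduli}, the irreducible family $\sS(e)$ is therefore open in the moduli
space and generically smooth of dimension $r+3$. In particular its closure is
an irreducible component.

To see that $\sS(e)$ is already a whole connected component we quote, as
\cite{BC04} does, the following theorem of Catanese
(\cite[Theorem C]{Cat00}, as corrected in \cite[Theorem 3.3]{Cat03}), which
is used nowhere else. {\em Let a finite group act faithfully on two curves of
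genus $\geq 2$, the diagonal action being free. Then the quotient surfaces
obtained by deforming the two curves together with their actions fill a
connected component of the moduli space.}

Now take $r = 3k-1$ and $e = (1,\dots,1,2)$, so that $r+3 = 3k+2$. We have
just proved 3). Part 1) is proposition \ref{kernel} together with lemma
\ref{fibres}, and part 2) is theorem \ref{canonical}. \qed

\end{document}
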